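\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Simple spectrum without almost reducibility]{Simple Lyapunov spectrum for regular quasi-periodic $\Sp(4,\R)$-cocycles without almost reducibility}
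\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Xu and Zhou proved that simple Lyapunov spectrum is open and dense among the $1$-regular or $2$-regular analytic one-frequency $\Sp(4,\R)$-cocycles. We give a short proof that treats all irrational frequencies at once. An elementary dimension count takes the place of almost reducibility theory.
\end{abstract}
\maketitle

\section{Introduction}

A basic question about a linear cocycle is whether a small perturbation can separate its Lyapunov exponents. We study it over an irrational rotation of $\T=\R/\Z$. For $\alpha\in\R\setminus\Q$ and $A\in C^\omega(\T,\GL(m,\C))$, the cocycle $(\alpha,A)$ is the map $(x,\xi)\mapsto(x+\alpha,A(x)\xi)$. We write its iterates as $(n\alpha,A_n)$, $n\in\Z$. Its Lyapunov exponents are
\[
L_k(A)=\lim_{n\to\infty}\frac1n\int_\T\ln\sigma_k(A_n(x))\,dx,\qquad 1\le k\le m,
\]
where $\sigma_1\ge\dots\ge\sigma_m$ are the singular values. The Lyapunov spectrum is \emph{simple} if these numbers are distinct.

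Over a random or hyperbolic base there are general criteria for simplicity \cite{GM,BV}. Over a rotation, and in the analytic topology, much less is known. A positive top exponent is dense for $\SL(2,\R)$ by Avila \cite{A09,A11}, and for $\Sp(2d,\R)$ by Xu \cite{Xu}. Avila asked whether simple spectrum is dense in $C^\omega(\T,\Sp(2d,\R))$; see \cite[Problem 1]{WXZ}.

\subsection{Main results}
Put $L^k=L_1+\dots+L_k$. The function $y\mapsto L^k(A(\cdot+iy))$ is convex, and $A$ is called \emph{$k$-regular} if it is affine near $0$. The \emph{accelerations} \cite{Global,AJS} are
\[
\omega^k(A)=\lim_{y\to0^+}\frac{L^k(A(\cdot+iy))-L^k(A)}{2\pi y}.
\]
For real $A$, being $k$-regular amounts to $\omega^k(A)=0$. As in \cite{WXZ}, spaces of analytic maps carry the inductive limit topology. Our purpose is a new proof of the main theorem of that paper.

\begin{theorem}[Wang--Xu--Zhou {\cite[Theorem 1.1]{WXZ}}]\label{main}
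Let $\alpha\in\R\setminus\Q$. The cocycles with simple Lyapunov spectrum form an open and dense subset of
\[
\mathcal R=\{A\in C^\omega(\T,\Sp(4,\R)):\omega^1(A)\,\omega^2(A)=0\}.
\]
\end{theorem}

The heart of the matter is two-dimensional. For $S\in\{I,\diag(1,-1)\}$ and $\delta\in\{1,-1\}$, let
\[
\sA(S,\delta)=\{M\in C^\omega(\T,\GL(2,\R)):\ \det M=\delta,\ \ M(x+\tfrac12)=SM(x)S\}.
\]
We call this class \emph{twisted} if $(S,\delta)\ne(I,1)$. For $2\times2$ cocycles we write $L=L_1$ and $\omega=\omega^1$.

\begin{theorem}\label{plane}
Let $\alpha\in\R\setminus\Q$. In each class $\sA(S,\delta)$, the cocycles with $L>0$ are dense.
\end{theorem}

\begin{remark}
The untwisted case is Avila's theorem, and the case $S\neq I$, $\delta=1$ is proved in \cite[Section 6]{WXZ}. The class $\sA(I,-1)$ is not discussed there, but Theorem \ref{main} needs it: the constant cocycle $\diag(2,-2,\frac12,-\frac12)$ reverses the orientation of its unstable plane. We treat the three twisted classes together.
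\end{remark}

\subsection{Difficulty and ideas of the proof}
A repeated exponent lives on an invariant plane bundle. If this bundle has no invariant orientation, we land in a twisted class, where the monotone families of rotations behind \cite{A09,A11,Xu} are not available. This reduction is due to \cite{WXZ}, as is the plan of treating the critical case ($L=0<\omega$) and the subcritical case ($L=\omega=0$) separately. We shorten the reduction by using an arbitrary frame of one plane bundle instead of a symplectic block diagonalization. In the critical case we use, as they do, the reflection argument of Avila \cite{Global}.

The main simplification is in the subcritical case. There, \cite{WXZ} computes the fibered rotation number and applies Avila's almost reducibility theorem \cite{Aac,Akam}. Exponentially Liouville frequencies require a second argument, based on the quantitative estimates of Avila--You--Zhou \cite{AYZ}. In both arguments the conjugacies must then be corrected to respect the symmetry. We use none of this, and proceed in two steps.
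\begin{enumerate}
\item The equation $Mv=\lambda v(\cdot+\alpha)$ has a formal solution with bounded Fourier coefficients. Counting linear conditions shows that most coefficients in a suitable window are exponentially small (Lemma \ref{count}). Truncation then gives a trigonometric polynomial $u$ that solves the equation up to an exponentially small error.
\item The twist forces $\det(u,\bar u)$ to be nearly zero. So the direction of $u$ is nearly real, and a real perturbation that stretches it makes the exponent positive.
\end{enumerate}

Truncating a bounded solution of the dual equation, bounding the result from below by sampling along an orbit, and pairing $u$ with $\bar u$ are ideas from the quantitative Aubry duality of Avila--Jitomirskaya \cite{AJ}; see also Han--Schlag \cite{HS}. In those works, small coefficients come from localization estimates under a Diophantine condition. The ingredient that we believe to be new is Lemma \ref{count}, which replaces these estimates. Its proof combines an auxiliary function in the style of Siegel's lemma with the near-orthogonality of separated exponentials, as in Ingham \cite{Ing}. Other approaches to almost reducibility appear in \cite{Ge} and, in higher dimension, in the recent preprint \cite{IM}. They are not used here.

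Apart from classical facts, we quote only Theorems \ref{AJS} and \ref{positive} below. Both are also inputs of \cite{WXZ}, and no result of \cite{WXZ} is used.

\section{Preliminaries}

We write $e(z)=e^{2\pi iz}$, $\|t\|_\T=\operatorname{dist}(t,\Z)$ and $\|f\|_h=\sup_{|\im z|\le h}|f(z)|$, where $|\cdot|$ is the Euclidean or operator norm. Let $C^\omega_h$ consist of the periodic maps that are holomorphic for $|\im z|<h$ and continuous up to the boundary. A set of analytic maps is open if and only if its intersection with every $C^\omega_h$, $h>0$, is open.

\subsection{Continued fractions}
Let $p/q$ be a convergent of $\alpha$. Then $|\alpha-p/q|<q^{-2}$, and
\begin{equation}\label{sep}
\|k\alpha\|_\T\ge\frac1{2q}\qquad\text{for }0<|k|<q .
\end{equation}

\begin{lemma}\label{sample}
Let $f$ be a scalar or vector valued trigonometric polynomial of degree at most $q/20$. Then $\|f\|_0\le2\max_{0\le n<q}|f(x+n\alpha)|$ for every $x\in\T$.
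\end{lemma}

\begin{proof}
Every point of $\T$ is within $3/(2q)$ of some $x+n\alpha$ with $0\le n<q$. Bernstein's inequality gives $\|f'\|_0\le\frac{\pi q}{10}\|f\|_0$, and $\frac{3\pi}{20}<\frac12$.
\end{proof}

\subsection{Regularity and dominated splitting}
A cocycle is \emph{$k$-dominated} if there are a continuous invariant splitting $\C^m=E^+\oplus E^-$ with $\dim E^+=k$ and an $n\ge1$ such that $|A_n(x)\xi^+|>|A_n(x)\xi^-|$ for all $x$ and all unit vectors $\xi^\pm\in E^\pm(x)$. Such a splitting is unique. It persists, and varies continuously, under uniformly small perturbations of $A$.

\begin{theorem}[Avila--Jitomirskaya--Sadel \cite{AJS}]\label{AJS}
Let $\alpha\in\R\setminus\Q$ and $A\in C^\omega(\T,\GL(m,\C))$.
\begin{enumerate}
\item Each $L_k$ is continuous at $A$.
\item Each $\omega^k(A)$ belongs to $\frac1{m!}\Z$.
\item If $L_k(A)>L_{k+1}(A)$ and $A$ is $k$-regular, then $A$ is $k$-dominated.
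\item If $A(\cdot+iy)$ is $k$-dominated for $y$ in an open interval, then $E^\pm$ are holomorphic functions of $x+iy$ in the corresponding strip.
\end{enumerate}
\end{theorem}

By convexity and (2), $y\mapsto L^k(A(\cdot+iy))$ is affine on some interval $[0,h]$. For real $A$ this function is even, so $\omega^k(A)\ge0$. On each $C^\omega_h$, the acceleration is an infimum of continuous difference quotients, so it is upper semicontinuous. Its values being discrete,
\begin{equation}\label{usc}
\{A:\omega^k(A)\le c\}\ \text{ is open for every }c\in\R .
\end{equation}

\begin{theorem}[Avila \cite{A09,A11} for $d=1$, Xu \cite{Xu}]\label{positive}
Let $\alpha\in\R\setminus\Q$. The cocycles with $L_1>0$ are dense in $C^\omega(\T,\Sp(2d,\R))$.
\end{theorem}

\section{Reduction to a plane bundle}

In this section we deduce Theorem \ref{main} from Theorem \ref{plane}.

\subsection{The invariant plane and its frame}

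\begin{lemma}\label{split}
Suppose that $A\in\mathcal R$, that $\ell=L_1(A)>0$, and that the spectrum of $A$ is not simple. Then there is an invariant analytic splitting $\R^4=E\oplus E'$ into plane bundles, of one of two types:
\begin{enumerate}
\item[(I)] $E$ and $E'$ are symplectically orthogonal, with exponents $0,0$ on $E$ and $\pm\ell$ on $E'$;
\item[(II)] $E$ and $E'$ are Lagrangian, with exponents $\ell,\ell$ on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exponents of an $\Sp(4,\C)$-cocycle are $L_1\ge L_2\ge-L_2\ge-L_1$. Thus $L_2(A)\in\{0,\ell\}$, and each $A(\cdot+iy)$ satisfies
\[
L^3=L^1\le L^2\le2L^1 .
\]

If $L_2(A)=0$, then $L^1=L^2$ at $y=0$, so $0\le\omega^1\le\omega^2$. As $A\in\mathcal R$, we get $\omega^3=\omega^1=0$. By Theorem \ref{AJS}, $A$ is $1$- and $3$-dominated. This gives an analytic splitting $E^u\oplus E^c\oplus E^s$ of dimensions $1,2,1$. Take $E=E^c$ and $E'=E^u\oplus E^s$.

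If $L_2(A)=\ell$, then $L^2=2L^1$ at $y=0$, so $0\le\omega^2\le2\omega^1$ and hence $\omega^2=0$. Thus $A$ is $2$-dominated. Take $E=E^+$ and $E'=E^-$.

Almost everywhere these bundles are sums of Oseledets spaces. Such spaces are real, and two of them are symplectically orthogonal unless their exponents add up to zero. The resulting properties of $E$ and $E'$ hold at every point by continuity.
\end{proof}

\begin{lemma}\label{frame}
Every analytic plane bundle $E\subset\T\times\R^4$ has an analytic frame $F:\R\to\R^{4\times2}$ with $F(x+1)=F(x)S$ for some $S\in\{I,\diag(1,-1)\}$.
\end{lemma}

\begin{proof}
Choose a continuous frame $F_0$ over $[0,1]$. Each component of $\GL(2,\R)$ contains one of the two matrices $S$, so we may arrange that $F_0(1)=F_0(0)S$. Extend $F_0$ by $F_0(x+1)=F_0(x)S$. The Fej\'er means of this $2$-periodic function obey the same relation and converge to it uniformly. Let $F$ be the orthogonal projection to $E$ of a sufficiently close one.
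\end{proof}

\subsection{Proof of Theorem \ref{main}}
Simplicity is an open condition by Theorem \ref{AJS}(1). By \eqref{usc}, $\mathcal R$ is open. So by Theorem \ref{positive}, any nonempty open set $\mathcal U\subset\mathcal R$ contains some $A$ with $\ell=L_1(A)>0$. We must find a cocycle with simple spectrum in $\mathcal U$, and may assume that $A$ is not one.

Take $E,E',F,S$ from the two lemmas and write $A(x)F(x)=F(x+\alpha)C(x)$. Then $C$ is analytic and $C(x+1)=SC(x)S$. Let $\delta$ be the sign of $\det C$, let $\rho=|\det C|^{1/2}$, and define $M$ by $C(x)=\rho(x)M(x/2)$. Then $M\in\sA(S,\delta)$. We regard the elements of this class as cocycles with frequency $\alpha/2$. The exponents of $A$ on $E$ are $\int\ln\rho\pm L(M)$. Hence $L(M)=0$, and $\int\ln\rho$ equals $0$ in type (I) and $\ell$ in type (II).

For $X\in\SL(2,\R)$, define $\iota_x(X)\in\Sp(4,\R)$ as follows. On $E(x)$ it acts by $X$ in the frame $F(x)$. On $E'(x)$ it acts by the identity in type (I). In type (II) the symplectic form identifies $E'(x)$ with the dual of $E(x)$, and it acts by the inverse transpose. The matrix $\iota_x(X)$ is polynomial in $X$ with coefficients analytic in $x$, and $\iota_{x+1}(SXS)=\iota_x(X)$. Therefore
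\[
\Phi(\tilde M)(x)=A(x)\,\iota_x\big(M(x/2)^{-1}\tilde M(x/2)\big)
\]
defines a continuous map $\Phi:\sA(S,\delta)\to C^\omega(\T,\Sp(4,\R))$ with $\Phi(M)=A$.

The cocycle $\Phi(\tilde M)$ preserves $E\oplus E'$ and acts on $E$ by $\rho(x)\tilde M(x/2)$. Its exponents are
\[
\pm\ell,\ \pm L(\tilde M)\quad\text{in type (I)},\qquad\qquad \pm\ell\pm L(\tilde M)\quad\text{in type (II)}.
\]
By Theorem \ref{plane} and the continuity of $L$, some $\tilde M\in\Phi^{-1}(\mathcal U)$ has $0<L(\tilde M)<\ell$. The four exponents of $\Phi(\tilde M)$ are then distinct. \qed

\section{Proof of Theorem \ref{plane}}

The class $\sA(I,1)$ becomes $C^\omega(\T,\SL(2,\R))$ after rescaling $x$, so Theorem \ref{positive} covers it. From now on, $\sA=\sA(S,\delta)$ is twisted.

Call $M$ \emph{rational} if $gM$ is a trigonometric polynomial for some scalar trigonometric polynomial $g$ without zeros on $\T$. Rational cocycles are dense in $\sA$. Indeed, let $P$ be a Fourier partial sum of $M\in\sA$ of high order, and put $g=\delta\det P$. Then $P\diag(1/g,1)$ is rational, belongs to $\sA$, and tends to $M$ on a fixed strip as the order grows.

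\begin{proposition}\label{critical}
If $L$ vanishes on a neighborhood of $M$ in $\sA$, then $\omega(M)=0$.
\end{proposition}

\begin{proposition}\label{subcritical}
If $M\in\sA$ is rational and $L(M)=\omega(M)=0$, then $M$ is a limit of cocycles in $\sA$ with $L>0$.
\end{proposition}

If $L$ vanished on a nonempty open subset of $\sA$, these propositions would give a contradiction at any rational point of it. So they imply Theorem \ref{plane}.

Let $\mathfrak a$ be the space of real traceless $2\times2$ trigonometric polynomials $w$ with $w(x+\frac12)=Sw(x)S$. If $M\in\sA$ and $w\in\mathfrak a$, then $Me^w\in\sA$.

\subsection{Proof of Proposition \ref{critical}}
Suppose that $\omega=\omega(M)>0$. For some $h>0$ we have $L(M(\cdot+iy))=2\pi\omega y$ on $[0,h]$. By Theorem \ref{AJS}, $M$ has a holomorphic dominated splitting over the strip $0<\im z<h$. Let $\Pi(z)$ be the projection to $E^+(z)$ along $E^-(z)$, and put $Q=2\Pi-I$. Invariance and uniqueness of the splitting give
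\begin{equation}\label{Q}
\tr Q=0,\quad Q^2=I,\quad Q(z+\alpha)M(z)=M(z)Q(z),\quad Q(z+\tfrac12)=SQ(z)S .
\end{equation}

Fix $y\in(0,h)$ and $w\in\mathfrak a$. For real $t$, let $f_t(s)=L\big((Me^{tw})(\cdot+is)\big)$. When $t$ is small, $f_t(0)=0$ by hypothesis, and the right derivative of $f_t$ at $y$ is at most $2\pi\omega$ by \eqref{usc}. Convexity gives $f_t(y)\le2\pi\omega y=f_0(y)$. Thus $t=0$ is a local maximum of $t\mapsto f_t(y)$.

We compute the derivative there. On the line $\im z=y$, a unit vector $\xi$ in the bundle $E^+$ of $Me^{tw}$ satisfies $\xi=\Pi\xi+o(1)$ uniformly as $t\to0$. Since $\Pi$ has rank one,
\[
\Pi(z+\alpha)Me^{tw}\xi=M\Pi e^{tw}\xi=\big(1+t\tr(\Pi w)+o(t)\big)M\Pi\xi .
\]
Iterating this identity gives $f_t(y)=f_0(y)+t\re\int_\T\tr(\Pi w)(x+iy)\,dx+o(t)$. Hence
\begin{equation}\label{stationary}
\re\int_\T\tr(Qw)(x+iy)\,dx=0 .
\end{equation}
This holds for every real matrix trigonometric polynomial $w$. Indeed, by \eqref{Q} the integral does not change if $w$ is replaced by the traceless part of $\frac12\big(w+Sw(\cdot+\frac12)S\big)$, which lies in $\mathfrak a$.

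Write $Q(z)=\sum Q_ke(kz)$. Apply \eqref{stationary} to $w=(c\,e(-kz)+\bar c\,e(kz))X$, with $c\in\C$ and $X$ a real matrix. We get $Q_{-k}=-\overline{Q_k}$ for all $k$. So the series converges for $|\im z|<h$, the identities \eqref{Q} hold there, and $iQ$ is real on $\R$.

Since $(iQ)^2=-I$, the real function $D(x,\xi)=\det(\xi,iQ(x)\xi)$ has no zero on the connected set $\R\times(\R^2\setminus\{0\})$. It therefore has constant sign. But \eqref{Q} gives
\[
D(x+\alpha,M(x)\xi)=\delta\,D(x,\xi),\qquad D(x+\tfrac12,S\xi)=\det S\cdot D(x,\xi).
\]
Thus $\delta=\det S=1$, and the class is not twisted. This is a contradiction. \qed

\subsection{An almost invariant vector}\label{vector}
Let $M$ be as in Proposition \ref{subcritical}, and let $r\ge1$ bound the degrees of $g$ and $gM$. Choose $h>0$ such that $M\in C^\omega_h$ and $L(M(\cdot+iy))=0$ for $|y|\le h$. By unique ergodicity \cite{Fur}, $\frac1n\ln|M_n|\to0$ uniformly on the lines $\im z=\pm h$ as $n\to+\infty$. The maximum principle and the identity $|M_n^{-1}|=|M_n|$ then give
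\begin{equation}\label{growth}
\|M_n\|_h\le e^{o(|n|)}\qquad\text{as }n\to\pm\infty .
\end{equation}

Let $\mathcal B$ be the Banach space of formal series $v=\sum_{k\in\Z}v_ke(kx)$ with $v_k\in\C^2$ and $\|v\|_{\mathcal B}=\sup_k|v_k|<\infty$. Real translations act isometrically on $\mathcal B$. A matrix function $G\in C^\omega_h$ acts by multiplication, with norm at most $\sum_m|\hat G(m)|$, and $|\hat G(m)|\le\|G\|_h\,e^{-2\pi h|m|}$.

\begin{lemma}\label{formal}
There are $\lambda\in\C$ and $v\in\mathcal B$ with $|\lambda|=1$, $\|v\|_{\mathcal B}\le1$ and $v_0\ne0$, such that
\[
Mv=\lambda v(\cdot+\alpha)\qquad\text{and}\qquad v(\cdot+\tfrac12)=\pm Sv .
\]
\end{lemma}

\begin{proof}
The operator $Tv=(Mv)(\cdot-\alpha)$ satisfies $T^nv=(M_nv)(\cdot-n\alpha)$ for $n\in\Z$. By \eqref{growth}, its spectrum lies on the unit circle. Every point of the spectrum is thus a boundary point, and hence an approximate eigenvalue. Multiplying an approximate eigenvector by $e(mx)$ shifts its coefficients and multiplies the eigenvalue by $e(-m\alpha)$. So there are unit vectors $v^{(j)}$ with $|v^{(j)}_0|\ge\frac12$, and numbers $\lambda_j$ of modulus one, such that $\|(T-\lambda_j)v^{(j)}\|_{\mathcal B}\to0$. A coefficientwise limit along a subsequence solves $Tv=\lambda v$, by dominated convergence. The series $v'=Sv(\cdot+\frac12)$ solves the same equation. Replace $v$ by one of $\frac12(v\pm v')$ whose constant term is nonzero.
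\end{proof}

Fix $\lambda$ and $v$. Let $q\to\infty$ along the denominators of the convergents of $\alpha$, and put
\[
N=\Big\lfloor\frac q{640\,r}\Big\rfloor,\qquad \eta=e^{-\pi hN}.
\]
We write $X\lesssim Y$, or $X=\cO(Y)$, if $|X|\le e^{o(q)}Y$ uniformly in all variables other than $q$. Since $\eta$ is exponentially small in $q$, a quantity that is $\cO(\eta^c)$ with $c>0$ tends to zero.

\begin{lemma}\label{count}
For large $q$, the set $\Sigma=\{k\in\Z:|k|\le q/40,\ |v_k|>\eta\}$ has fewer than $8N$ elements.
\end{lemma}

\begin{proof}
Consider the normalized Fej\'er kernel
\[
K(t)=\Big(\frac{\sin 3q\pi t}{3q\sin\pi t}\Big)^2=\sum_{|n|<3q}a_ne(nt),\qquad a_n\ge0,\quad K(0)=\sum_n a_n=1 .
\]
We have $0\le K(t)\le(6q\|t\|_\T)^{-2}$. By \eqref{sep}, the points $k\alpha$ with $k\in\Sigma$ are $\frac1{2q}$-separated in $\T$. So for each $j\in\Sigma$,
\begin{equation}\label{offdiag}
\sum_{k\in\Sigma\setminus\{j\}}K((j-k)\alpha)\le2\sum_{m\ge1}\frac1{9m^2}<\frac12 .
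\end{equation}
For $k\in\Sigma$, define the matrix function
\[
G_k=\sum_{|n|<3q}a_n\lambda^{-n}e(-nk\alpha)M_n .
\]
By \eqref{growth}, $\|G_k\|_h\lesssim1$. Since $M_nv=\lambda^nv(\cdot+n\alpha)$ for all $n\in\Z$, the $j$-th coefficient of $G_kv$ is
\begin{equation}\label{filter}
(G_kv)_j=K((j-k)\alpha)\,v_j .
\end{equation}

Suppose that $\#\Sigma\ge8N$. For $G=\sum_{k\in\Sigma}c_kG_k$, the requirement
\[
\hat G(m)=0\qquad\text{for all }|m|<N
\]
is a system of $4(2N-1)<8N$ homogeneous linear equations in the $c_k$. It has a nonzero solution, which we normalize so that $\max_k|c_k|=|c_j|=1$ for some $j\in\Sigma$. Then $\|G\|_h\lesssim1$, and \eqref{offdiag} and \eqref{filter} give
\[
\tfrac12|v_j|\le|(Gv)_j|\le\sum_{|m|\ge N}|\hat G(m)|\lesssim e^{-2\pi hN}=\eta^2 .
\]
For large $q$ this contradicts $|v_j|>\eta$.
\end{proof}

\begin{lemma}\label{bloch}
For large $q$ there is a trigonometric polynomial $u:\T\to\C^2$ of degree at most $q/40$ such that $u(x+\frac12)=\pm Su(x)$ and, for all $x\in\T$,
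\begin{gather}
M_n(x)u(x)=\lambda^nu(x+n\alpha)+\cO(\eta)\qquad(0\le n\le q),\label{almost}\\
1\lesssim|u(x)|\lesssim1 .\label{size}
\end{gather}
\end{lemma}

\begin{proof}
Divide each of $[-16rN,-1]$ and $[1,16rN]$ into $8N$ blocks of $2r$ consecutive integers. As $16rN\le q/40$, Lemma \ref{count} provides a block on each side that misses $\Sigma$. Write these blocks as $[a,a+2r)$ and $(b-2r,b]$, where $a<0<b$, and put
\[
u(x)=\sum_{k=a}^bv_ke(kx).
\]
Then $u$ inherits the symmetry of $v$, and $|v_0|\le\|u\|_0\le q$.

The $k$-th coefficient of $gMu-\lambda g\,u(\cdot+\alpha)$ involves only the coefficients of $u$ with index in $[k-r,k+r]$. It vanishes if this interval misses $[a,b]$. It also vanishes if the interval lies inside $[a,b]$, by the equation for $v$. At most $4r$ values of $k$ remain. For these, only the coefficients in the two blocks are involved, and they have size at most $\eta$. Since $g$ has no zero on $\T$, we obtain \eqref{almost} for $n=1$. Telescoping and \eqref{growth} give it for all $0\le n\le q$.

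Finally, Lemma \ref{sample}, \eqref{almost} and \eqref{growth} show that for every $x$,
\[
|v_0|\le\|u\|_0\le2\max_{0\le n<q}|u(x+n\alpha)|\lesssim|u(x)|+\eta .
\]
Since $v_0\ne0$ does not depend on $q$, this proves the lower bound in \eqref{size}.
\end{proof}

\subsection{Proof of Proposition \ref{subcritical}}
Take $u$ from Lemma \ref{bloch}, with components $u_1,u_2$.

\smallskip
\noindent\textbf{Step 1: The direction of $u$ is almost real.}
The function $W=\im(u_1\bar u_2)=\frac1{2i}\det(u,\bar u)$ is a real trigonometric polynomial of degree at most $q/20$. As $M$ is real and $|\lambda|=1$, Lemma \ref{bloch} gives
\begin{equation}\label{W}
W(x+n\alpha)=\delta^nW(x)+\cO(\eta)\quad(0\le n\le q),\qquad W(x+\tfrac12)=\det S\cdot W(x).
\end{equation}
We claim that $W(x_0)=\cO(\eta)$ at some point $x_0$. This is clear if $W$ has a zero. Otherwise $W$ has constant sign, so $S=I$. Then $\delta=-1$, because the class is twisted, and
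\[
|W(x)|\le|W(x)+W(x+\alpha)|\lesssim\eta .
\]
This proves the claim. By \eqref{W} and Lemma \ref{sample}, applied at $x_0$, we conclude that $\|W\|_0\lesssim\eta$.

\smallskip
\noindent\textbf{Step 2: Stretching this direction.}
For real $x$, put
\[
w_0=2uu^*-|u|^2I,\qquad w=\re w_0,\qquad t=\eta^{1/3},
\]
where the real part is taken entry by entry. Then $w\in\mathfrak a$ has degree at most $q/20$. The entries of $w_0-w$ are $0$ and $\pm2iW$, so $w=w_0+\cO(\eta)$ by Step 1. On the fixed strip of half-width $h'=h/(200r)$,
\[
\|tw\|_{h'}\lesssim\eta^{1/3}e^{\pi h'q/10}\lesssim\exp\Big(-\frac{\pi hq}{1920\,r}+\frac{\pi hq}{2000\,r}\Big).
\]
Hence $Me^{tw}\to M$ in $\sA$. It remains to show that $L(Me^{tw})>0$ for large $q$.

Let $B_0(x)\in\SL(2,\C)$ have columns $u$ and $|u|^{-2}(-\bar u_2,\bar u_1)^\top$. These are eigenvectors of $w_0$ with eigenvalues $|u|^2$ and $-|u|^2$. By \eqref{size}, $B_0^{\pm1}=\cO(1)$. So, with $\tau=t|u|^2$,
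\[
B_0^{-1}e^{tw}B_0=\begin{pmatrix}e^{\tau}&0\\0&e^{-\tau}\end{pmatrix}+\cO(\eta),\qquad
B_0(x+\alpha)^{-1}M(x)B_0(x)=\begin{pmatrix}\lambda&\cO(1)\\0&\delta/\lambda\end{pmatrix}+\cO(\eta).
\]
In the second formula, the first column comes from \eqref{almost}, and the lower right entry from $\det M=\delta$. Passing to $B=B_0\diag(1,\eta^{1/2})$ balances the off-diagonal entries:
\begin{equation}\label{cone}
B(x+\alpha)^{-1}M(x)e^{tw(x)}B(x)=\begin{pmatrix}\lambda e^{\tau(x)}&0\\0&\delta\lambda^{-1}e^{-\tau(x)}\end{pmatrix}+\cO(\eta^{1/2}).
\end{equation}
Let $\kappa=\min_\T\tau$. By \eqref{size} we have $\eta^{1/3}\lesssim\kappa$, so for large $q$ the error in \eqref{cone} has norm at most $\kappa/4$. If $|\xi_2|\le|\xi_1|$, the image $\xi'$ of $\xi$ under the matrix \eqref{cone} then satisfies
\[
|\xi_2'|\le(1+\kappa/2)|\xi_1|\le|\xi_1'| .
\]
Iterating, we obtain $L(Me^{tw})\ge\ln(1+\kappa/2)>0$. This proves Proposition \ref{subcritical}, and with it Theorems \ref{plane} and \ref{main}. \qed

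\end{document}
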